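# Painlevé analysis of coupled Schrödinger equations with arbitrary homogeneous nonlinearity and any number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry out the Painlevé test for all systems $u_{xx}=F(u)+Au_t$, where $A$ is an invertible matrix of any size and $F$ is a homogeneous polynomial map. No Hamiltonian structure, phase invariance or reality condition is assumed. The non-triangular systems that pass form two families. The cubic ones are the nonlinear Schrödinger equations of simple Jordan pairs. The quadratic ones are Schrödinger–Boussinesq systems, one for each complex simple Lie algebra that is not symplectic. For $\mathfrak{sl}_n$ these are the Boussinesq and Mel'nikov equations. For the orthogonal and the five exceptional algebras they contain three-wave terms and appear to be new. We give their bilinear form, a soliton and a Lax pair.

## I. Introduction

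Several wave envelopes propagating in a nonlinear medium obey coupled Schrödinger equations. The coupling is cubic in a Kerr medium and quadratic in a $\chi^{(2)}$ medium, and only special coupling tensors give integrable equations. For two polarizations, Park and Shin [1] applied the Painlevé test [2] to

$$
\begin{aligned}
i\partial_tq_1&=\partial_x^2q_1+q_1(\gamma_1|q_1|^2+\gamma_2|q_2|^2)+\gamma_3q_1^*q_2^2+\gamma_4q_1^2q_2^*,\\
i\partial_tq_2&=\pm\partial_x^2q_2+q_2(\gamma_2|q_1|^2+\gamma_1|q_2|^2)+\gamma_3q_2^*q_1^2+\gamma_4q_2^2q_1^* .
\end{aligned}\tag{1}
$$

They found the vector nonlinear Schrödinger (NLS) equation and two further cases, which they reduced to uncoupled NLS equations.

Other families with two or three fields and a few coupling constants have been tested [3–6], as have known multicomponent soliton equations [7]. Using a fourth conserved quantity, Masaki [8] recently classified two-field cubic systems with real coefficients, equal dispersions and phase invariance. Second-order systems with two scalar unknowns are classified in [9]. For many fields, Fordy and Kulish [10] constructed NLS equations from Hermitian symmetric spaces, and Svinolupov [11] proved that higher symmetries single out Jordan pairs. His theorem starts from a cubic, phase-invariant system with one dispersion coefficient.

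Here we drop these restrictions and consider

$$u_{xx}=F(u)+Au_t,\qquad u\in V=\mathbb C^n .\tag{2}$$

The matrix $A$ is invertible, not necessarily diagonalizable, and $F$ is a homogeneous polynomial map of degree $r\ge2$. Conjugate fields count as independent, so Eq. (1) has $n=4$, $r=3$. As in [1], passing the test means having a Laurent solution with the full number of arbitrary functions. Section II gives the precise definition.

A subspace $U$ is an *ideal* if $AU\subset U$ and $F'(u)U\subset U$ for all $u$. Then Eq. (2) restricts to $U$ and induces a closed system on $V/U$. The system is *irreducible*, or non-triangular, if its only ideals are $0$ and $V$. Two systems are *equivalent* if they differ by a linear change of $u$ and a complex rescaling of $t$.

Two types of equations will appear.

**Type I.** Let $V=V^+\oplus V^-$, with $A=\pm1$ on $V^\pm$, carry a symmetric trilinear product $\{\cdot\cdot\cdot\}$. It is a Jordan pair [12] if $A$ and all maps $D(\zeta^+,\zeta^-)=A\{\zeta^+\zeta^-\,\cdot\,\}$, $\zeta^\pm\in V^\pm$, are derivations of the product. The associated system is

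$$\pm q^\pm_t=q^\pm_{xx}-\{q^\pm q^\mp q^\pm\}.\tag{3}$$

**Type II.** Let $Y=Y^+\oplus Y^-$ carry a symmetric bilinear form $\tau$ and a commutative product $\times$ such that $\tau(y\times y',y'')$ is totally symmetric and

$$\tau(Y^\pm,Y^\pm)=0,\qquad Y^\pm\times Y^\pm\subset Y^\mp,\qquad Y^+\times Y^-=0.\tag{4}$$

Put $y^\#=\frac12y\times y$ and $N(y)=\frac13\tau(y,y^\#)$. We call $Y$ a *cubic pair* (compare the cubic norm pairs of [13]) if

$$y^{\#\#}=N(y)y,\qquad y\times(y^\#\times y')=N(y)y'+\tau(y,y')y^\#\tag{5}$$

for $y\in Y^\pm$, $y'\in Y^\mp$. The associated system, for scalars $w,\rho$ and $\psi\in Y^+$, $\chi\in Y^-$, is

$$
\begin{aligned}
\psi_t&=\psi_{xx}-2w\psi-\chi^\#, & w_t&=\rho_{xx},\\
-\chi_t&=\chi_{xx}-2w\chi-\psi^\#,\qquad & 3\rho_t&=6w^2-w_{xx}-\tau(\psi,\chi).
\end{aligned}\tag{6}
$$

We prove two statements.

**(A)** *If Eq. (2) passes the test, then $r=3$ or $r=2$. The polar parts of the Laurent solutions lie in an ideal on which the system is equivalent to one of type I or type II, respectively.*

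**(B)** *An irreducible system (2) passes the test if and only if it is equivalent to Eq. (3) for a simple Jordan pair, or to Eq. (6) for an entry of the following table. All these systems are Hamiltonian and have a Lax pair with a spectral parameter.*

| $Y^\pm$ | $N(\psi)$ | Lie algebra of the Lax pair |
|---|---|---|
| $\mathbb C^m$, $m\ge0$ | $0$ | $\mathfrak{sl}_{m+3}$ |
| $\mathbb C$ | $\psi^3$ | $G_2$ |
| $\mathbb C^{m+1}$, $m\ge1$ | $\psi_0(\psi_1^2+\dots+\psi_m^2)$ | $\mathfrak{so}_{m+6}$ |
| symmetric $3\times3$ matrices | determinant | $F_4$ |
| all $3\times3$ matrices | determinant | $E_6$ |
| skew $6\times6$ matrices | Pfaffian | $E_7$ |
| Albert algebra, dimension 27 | determinant | $E_8$ |

In the first row $\times=0$ and $\tau$ is the dot product. This gives the Boussinesq equation and Mel'nikov's system [14]. In the other rows $Y^\pm$ are two copies of a cubic Jordan algebra with norm $N$, adjoint $\#$ and trace form $\tau$.

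The proof uses no coordinates, so $n$ plays no role. We read a few relations from the resonance conditions and differentiate them along the manifold of leading coefficients. In the cubic case this resembles Ferus's passage from symmetric submanifolds to Jordan triple systems [15].

## II. Painlevé analysis of the coupled system

Let $\phi=x-\xi(t)$ and $p=\dot\xi$. We seek

$$u=\sum_{j\ge0}u_j(t)\phi^{j-\sigma},\qquad u_0=c,\quad F(c)\ne0,\tag{7}$$

with $\sigma$ a positive integer. Some components of $c$ may vanish. The leading order gives $\sigma(r-1)=2$ and $F(c)=\sigma(\sigma+1)c$. Hence $(r,\sigma)=(3,1)$ or $(2,2)$. With $K=F'(c)$, the recursion is

$$[(j-\sigma)(j-\sigma-1)-K]u_j=\mathcal N_j+A\big(\dot u_{j-2}-(j-\sigma-1)pu_{j-1}\big),\tag{8}$$

where $\mathcal N_j$ collects the nonlinear terms in $u_0,\dots,u_{j-1}$. The resonances are the $2n$ roots $j$ of the determinant of the matrix on the left.

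We say that Eq. (2) *passes the test* if there is a connected complex manifold $M$ of leading coefficients, possibly a point, with the following properties.

1. At every $c\in M$, the resonance $-1$ is simple, all others are nonnegative integers, and $K$ is diagonalizable.
2. The dimension of $M$ is the multiplicity of the resonance $0$.
3. For all analytic $\xi(t)$ and $c(t)\in M$, Eq. (8) is solvable at each positive resonance, whatever functions were chosen at the earlier ones.

These are the usual conditions for the series to contain $2n$ arbitrary functions.

Let $P_\lambda$ project onto the eigenspace $V_\lambda$ of $K$, and put $R_\mu=\sum_{\lambda\ne\mu}(\mu-\lambda)^{-1}P_\lambda$. By Euler's identity and property 1, the eigenspace belonging to $j=-1$ is $\mathbb Cc$. We write its projection as $\zeta\mapsto\ell(\zeta)c$. By property 2, $T_cM=V_{\sigma(\sigma+1)}$.

For $v\in T_cM$, let $\partial_v$ be the derivative along $M$ and $K_v=\partial_vK$. The spectrum of $K$ is constant, so first-order perturbation theory gives

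$$P_\lambda K_vP_\lambda=0,\qquad \partial_vP_\lambda=R_\lambda K_vP_\lambda+P_\lambda K_vR_\lambda=[\Gamma_v,P_\lambda],\qquad \partial_v\ell=-\ell\Gamma_v,\tag{9}$$

where $\Gamma_v=\sum_\lambda R_\lambda K_vP_\lambda$ and $\Gamma_vc=v$.

For constant $c$, the solvability condition at level $j$ is a polynomial identity in $p$, the free vectors and their derivatives. We denote the vanishing of the coefficient of a monomial $m$ by $[j|m]$. In $[j|\dot c]$ and $[j|\ddot c]$ we instead let $c$ vary and set $p$ and the free vectors to zero. In the latter we evaluate at an instant when $\dot c=0$. All relations obtained in these ways hold at every point of $M$, so they may be differentiated.

### Case 1. $r=3$

Write $F=\frac13\{uuu\}$, with $T=\{\cdot\cdot\cdot\}$ symmetric, so that $K=\{cc\,\cdot\}$. Resonances occur in pairs with sum 3. Hence $V=\mathbb Cc\oplus V_2\oplus V_0$, with $Kc=6c$. The recursion reads

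$$
\begin{aligned}
-Ku_1&=pAc,\\
-Ku_2&=\{cu_1u_1\}+A\dot c,\\
(2-K)u_3&=2\{cu_1u_2\}+\tfrac13\{u_1u_1u_1\}+A(\dot u_1-pu_2),\\
(6-K)u_4&=2\{cu_1u_3\}+\{cu_2u_2\}+\{u_1u_1u_2\}+A(\dot u_2-2pu_3).
\end{aligned}\tag{10}
$$

We use $v$ for vectors in $V_2$ and $z$ for vectors in $V_0$. The free vectors are $z_1,z_2,v_3$.

The conditions $[2|z_1^2]$, $[3|z_1z_2]$, $[4|z_2^2]$ give the first relation below. Then $[3|z_1^3]$ and $[4|z_1^2z_2]$ give the second. The last two follow from $[4|z_1v_3]$ and Eq. (9):

$$\{cV_0V_0\}=0,\quad \{V_0V_0V_0\}\subset V_0,\quad \{cV_2V_0\}\subset V_2,\quad \{cV_2V_2\}\subset\mathbb Cc+V_0.\tag{11}$$

In particular $\Gamma_vz=-\{cvz\}$. Differentiating the first relation gives

$$\{vzz'\}=\{c\{cvz\}z'\}+\{cz\{cvz'\}\}.\tag{12}$$

Next, $[1|p]$, $[2|\dot c]$, $[3|\dot z_1]$, $[4|\dot z_2]$ say that $AP_0=P_0A$. So $Ac=\alpha c+a$ with $a\in V_2$, and $u_1=z_1-p(\alpha c/6+a/2)$. The conditions $[3|\dot p]$, $[3|pz_2]$, $[4|pv_3]$ become

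$$Aa=gc-\tfrac13\alpha a,\qquad \{caz\}=0,\qquad \ell(Av)=-\tfrac12\ell\{cav\}=\ell(\Gamma_va),\tag{13}$$

where $g=\ell(Aa)$.

**(a) The dispersion matrix.** By Eq. (13), $\partial_v\alpha=\ell(Av)-\ell(\Gamma_va)=0$. Then $g$ is an eigenvalue of the constant matrix $(A+\alpha/3)(A-\alpha)$, so it is constant too. We have $\partial_ac=a$ and $\partial_aa=gc-\frac43\alpha a$. Applying $\partial_a$ twice to $\{cca\}=2a$ gives

$$\{caa\}=-2gc,\qquad \{aaa\}=-6ga-\tfrac{16}3\alpha gc .$$

The $c$-component of one more derivative is $\frac{64}3\alpha^2g=0$.

Suppose $\alpha\ne0$, so that $g=0$. Take $c$ and $p\ne0$ constant and the free vectors zero. The series then lies in the span of $c$ and $a$, and $w=\ell(u)$ solves $w_{xx}=2w^3+\alpha w_t$. Its coefficients are $w_1=-\alpha p/6$, $w_2=-w_1^2$, $w_3=4w_1^3$. The condition at $j=4$ is $96w_1^4=0$, a contradiction.

Thus $\alpha=0$ and $A^2c=gc$, with $g\neq0$ because $A$ is invertible. We rescale $t$ so that $g=1$.

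Let $U$ be the span of $M$. It contains $c$, $V_2$ and the derivatives $\partial_v(P_2v')=\Gamma_vv'$, hence also $\{cvv'\}$. By Eq. (11), $\{cVV\}\subset U$. Since $Ac\in U$, the space $U$ is an ideal. From now on we replace $V$ by $U$. Then $A^2=1$, and superscripts $\pm$ denote components in the eigenspaces of $A$.

**(b) Phase invariance.** For a linear map $B$ put

$$B\cdot T=B\{\cdot\cdot\cdot\}-\{B\cdot,\cdot,\cdot\}-\{\cdot,B\cdot,\cdot\}-\{\cdot,\cdot,B\cdot\},$$

and let $\Delta=A\cdot T$. On $M$ we have $\Delta(c,c,c)=6a-3\{cca\}=0$, and by differentiation $\Delta(c,c,v)=0$. Also $\Delta(c,c,z)=-2\{caz\}=0$. So $\Delta(c,c,\cdot)=0$, and another differentiation gives $\Delta(c,v,\cdot)=0$. Finally $\Delta(c,z,z')=-\{azz'\}=0$ by Eqs. (12) and (13). Thus $\Delta(c,\cdot,\cdot)=0$.

Since $M$ spans $V$, the map $A$ is a derivation. This means that $\{V^\pm V^\pm V^\pm\}=0$ and $\{V^\pm V^\mp V^\pm\}\subset V^\pm$, so the system has the form (3).

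**(c) The Jordan identity.** The space $Y=\{v\in V_2:\ell(Av)=0\}$ is $A$-invariant, and $V_2=\mathbb Ca\oplus Y$. In

$$K=\{c^+c^+\cdot\}+2\{c^+c^-\cdot\}+\{c^-c^-\cdot\},$$

only the middle term preserves $V^\pm$. The outer terms therefore vanish on $Y$ and $V_0$. Also $\{c^\pm c^\mp c^\pm\}=2c^\pm$. So $D=D(c^+,c^-)$ equals $\pm2$ on $c^\pm$, $\pm1$ on $Y^\pm$ and $0$ on $V_0$.

Call these eigenvalues degrees, and write $T=\sum T_m$, where $T_m$ raises the total degree by $m$. Then $D\cdot T=\sum mT_m$. We show that $T=T_0$.

First, $T_m(c^\pm,\cdot,\cdot)=0$ for $m\ne0$. We have just treated products with two factors $c^\pm$, and $\{c^\pm V_0V_0\}=0$ by Eq. (11) and part (b). Up to the symmetry $A\to-A$, the remaining products contain some $y\in Y^+$.

- Take $p=z_2=0$ and $z_1(t)=P_0(c(t))z$, at an instant when $\dot c=y$ and $z\in V_0$. Then $u_2=-y/2$ and $\dot u_1=-\{cyz\}$. The condition at $j=3$ is $P_2A\{cyz\}=-\{cyz\}$. As $P_2AV_2=Y$, we get $\{cyz\}\in Y^-$. Hence $\{c^+yz\}=0$ and $\{c^-yz\}\in Y^-$.
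- For $y'\in Y^+$ we have $\{c^+yy'\}=0$ and $\{c^-yy'\}\in V^+\cap(\mathbb Cc+V_0)\subset V_0$.
- For $y'\in Y^-$, differentiate $[A,P_0]=0$ along $y$ and apply the result to $y'$. This gives $AP_0\{cyy'\}=-P_0\{cyy'\}$. Exchanging $y$ and $y'$ gives the opposite sign. So $P_0\{cyy'\}=0$ and $\{c^\pm yy'\}\in\mathbb Cc^\pm$.

In each case the degree is preserved.

Now differentiate $(D\cdot T)(c^+,\cdot,\cdot)=0$ along $y\in Y^+$. The map $B=\partial_yD=D(y,c^-)$ has degree $-1$, and $Bc^+=y$. We obtain

$$\sum_m(m-1)T_m(y,\zeta,\zeta')=\{c^+,B\zeta,\zeta'\}+\{c^+,\zeta,B\zeta'\}-B\{c^+\zeta\zeta'\}.$$

The right side contributes only to $m=0$. So $T_m(Y^+,\cdot,\cdot)=0$ unless $m=0,1$. Likewise $T_m(Y^-,\cdot,\cdot)=0$ unless $m=0,-1$.

In view of Eq. (11), it remains to consider $T_1$ on arguments from $Y^+$ and $V_0$, at least one from $Y^+$, and the symmetric case. With two or more arguments from $Y^+$ the value has degree at least 3, so it vanishes. With one it has degree 2, whereas $\{yzz'\}\in Y$ by Eq. (12). Thus $T=T_0$, and $D(c^+,c^-)$ is a derivation.

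The cone over $M$ has the $A$-invariant tangent spaces $\mathbb Cc+V_2$. Its projections to $V^+$ and $V^-$ therefore have constant ranks adding up to its dimension. So the cone is locally a product $M^+\times M^-$. By analyticity $M^\pm$ spans $V^\pm$. By bilinearity every $D(\zeta^+,\zeta^-)$ is a derivation. This proves (A) for $r=3$.

### Case 2. $r=2$

Write $F=\frac12u^2$ with a commutative product, so that $K$ is multiplication by $c$. Resonances occur in pairs with sum 5. Hence $V=\mathbb Cc\oplus V_6\oplus V_2\oplus V_0$, with $Kc=12c$. The recursion reads

$$
\begin{aligned}
(2-K)u_1&=2pAc,\\
-Ku_2&=\tfrac12u_1^2+A(\dot c+pu_1),\\
-Ku_3&=u_1u_2+A\dot u_1,\\
(2-K)u_4&=u_1u_3+\tfrac12u_2^2+A(\dot u_2-pu_3),\\
(6-K)u_5&=u_1u_4+u_2u_3+A(\dot u_3-2pu_4),\\
(12-K)u_6&=u_1u_5+u_2u_4+\tfrac12u_3^2+A(\dot u_4-3pu_5).
\end{aligned}\tag{14}
$$

Now $v,y,z$ denote vectors in $V_6,V_2,V_0$. The free vectors are $y_1,z_2,z_3,y_4,v_5$.

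The monomials $y_1^2$; $y_1z_2$; $y_1z_3,z_2^2$; $y_1y_4,z_2z_3$; $y_1v_5,z_2y_4,z_3^2$ at levels $2,\dots,6$, together with Eq. (9), give

$$
\begin{gathered}
V_0V_0\subset V_0,\qquad V_0V_2\subset V_6,\qquad V_2V_2\subset\mathbb Cc+V_2,\\
V_6V_2\subset V_6+V_0,\qquad P_6(V_6V_6)=P_0(V_6V_0)=0 .
\end{gathered}\tag{15}
$$

The monomials $p,\dot c,\dot y_1,\dot z_2,\dot z_3,\dot y_4$ at levels $1,\dots,6$ give

$$Ac=\alpha c+a+b,\quad P_0AV_6=0,\quad AV_2\subset V_6+V_2,\quad AV_0\subset\mathbb Cc+V_0,\tag{16}$$

with $a\in V_6$ and $b\in V_0$. Thus $u_1=y_1+pd$, where $d=-\alpha c/5-a/2+b$. The monomials $py_1,pz_2,pz_3,py_4,pv_5$ at levels $2,\dots,6$ give

$$P_0(ay)=0,\quad bz=0,\quad P_2(az)=0,\quad P_6(dy)=2P_6Ay,\quad \ell(dv)=3\ell(Av).\tag{17}$$

The condition $[3|\dot p]$ is $P_0Ad=0$. With $\kappa=\ell(Ab)$ it reads

$$Ab=\kappa c+\tfrac15\alpha b.\tag{18}$$

Differentiating $\alpha=\ell(Ac)$ and $b=P_0Ac$, and using Eq. (17), we get

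$$\partial_v\alpha=\tfrac5{12}\ell(bv),\qquad \partial_vb=R_0(bv)-\tfrac16P_0(av).\tag{19}$$

The terms $p^2f$ in $u_2$, $\dot pe$ in $u_3$ and $p\dot pk$ in $u_4$ have coefficients

$$e=R_0Ad,\qquad f=e+\tfrac12R_0(d^2),\qquad k=R_2\big(de+A(2f-e)\big).$$

The conditions $[4|\ddot c]$, $[5|\ddot p]$, $[6|p\ddot p]$ are

$$P_2AR_0Av=0,\qquad P_6Ae=0,\qquad \ell\big(d\,(R_6Ae)+Ak-3AR_6Ae\big)=0.\tag{20}$$

**Lemma.** *Let a subspace $S\ni c$ be invariant under $K$, $A$ and multiplication by $d$. If $\ell(A\zeta)=\alpha\ell(\zeta)$ and $\ell(d\zeta)=-\frac{12}5\alpha\ell(\zeta)$ on $S$, then $\alpha=0$.*

*Proof.* The vectors $d,e,f,k,R_6Ae$ lie in $S$. The values of $\ell$ on them are, successively,

$$-\frac\alpha5,\qquad\frac{\alpha^2}{60},\qquad-\frac{\alpha^2}{300},\qquad\frac{19\alpha^3}{3000},\qquad-\frac{\alpha^3}{360}.$$

The last relation in Eq. (20) becomes $8\alpha^4/375=0$. ∎

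**(a) The vector $b$ is not identically zero.** Suppose that it is. Then $\alpha$ is constant and $\partial_va=(A-\alpha)v$. Differentiating $Ka=6a$ gives

$$av=(6-K)Av.\tag{21}$$

Write $Aa=gc+a_1+h$, with $a_1\in V_6$ and $h\in V_2$. Then $a^2=-6gc+4h$. The form $\ell\Gamma_a$ vanishes on $c$ and $h$, and equals $\ell A$ on $V_6$. Differentiating $g=\ell(Aa)$ along $a$ therefore gives $\partial_ag=0$. Differentiating $\ell(a^2)=-6g$ then gives

$$\ell(Aa_1)=\alpha g.\tag{22}$$

We also have

$$e=\Big(\frac{\alpha^2}{60}+\frac g{24}\Big)c+\frac\alpha{30}a+\frac{a_1}{12}+\frac h4,\qquad 2f-e\equiv-\frac\alpha6a+\frac{a_1}{12}-\frac h4\pmod{\mathbb Cc}.$$

If $\alpha=0$, then $e=-\frac12R_0Aa$, and all components of $Ae$ vanish by Eqs. (16), (20) and (22). Invertibility of $A$ gives in turn $e=0$, $Aa=0$, $a=0$ and $Ac=0$. This is impossible.

Let $\alpha\ne0$. By Eq. (21), the condition $[4|p\dot p]$ is

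$$P_2\big(de+A(2f-e)\big)=-\tfrac13\alpha h-\tfrac1{12}P_2A(a_1+3h)=0 .$$

The last term vanishes by the first relation in Eq. (20) with $v=a$. So $h=0$ on $M$. The $V_6$-component of the derivative of $a^2=-6gc$ along $a$ is $12ga=-6ga$. Since $g=\ell(Aa)$, this forces $g=0$.

Now $Aa=a_1$ and $Aa_1\in V_6$. The relation $P_6Ae=0$ puts $Aa_1$ in the span of $a,a_1$, and Eq. (21) gives $a^2=aa_1=0$. The Lemma applies to the span of $c,a,a_1$ and yields $\alpha=0$, a contradiction.

**(b) The number $\alpha$ vanishes.** Suppose that $\alpha\ne0$ and $b\ne0$ at some point. Put $\Pi(\zeta,\zeta')=P_0\big(\zeta\,(R_0A\zeta')\big)$. If a vector function $\zeta$ on $M$ satisfies $P_0A\zeta=0$, then Eq. (9) gives $P_0A\,\partial_v\zeta=-\Pi(v,\zeta)$. With $\zeta=P_6v'$ this reads

$$P_0AR_6(vv')=-\Pi(v,v'),\tag{23}$$

so $\Pi$ is symmetric on $V_6$.

Take $p$ constant, $\dot c=v$ and the free vectors zero. The part of the condition at $j=3$ that is linear in $p$ is $\Pi(d,v)+P_0A\,\partial_vd=0$. Since $P_0Ad=0$, this means $\Pi(d,v)=\Pi(v,d)$. But

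$$\Pi(c,v)=\Pi(b,v)=\Pi(v,b)=0,\qquad \Pi(v,c)=-\tfrac16P_0(av).$$

Hence $\alpha P_0(av)=0$. With Eqs. (15) and (17), we get $P_0(aV)=0$. Equation (23) for the pair $a,v$ then gives $\ell(av)b=0$, so $\ell(av)=0$.

Differentiate Eq. (18), apply $P_0$ and use Eq. (19). The result is $-\frac1{12}\ell(bv)b=\frac1{12}\ell(bv)b$. So $\ell(bv)=0$, and $\ell(Av)=0$ by Eq. (17).

Now $db=-\frac12ab\in V_6$. The condition $[6|p\dot z_3]$ with $z_3$ proportional to $b$ is

$$\ell\big(d\,(R_6Ab)\big)+\ell AR_2(db-Ab)-3\ell AR_6Ab=\tfrac25\alpha\kappa+0+\tfrac25\alpha\kappa=0 .$$

Thus $\kappa=0$. The Lemma applies to $S=\mathbb Cc+V_6+V_2+\mathbb Cb$ and gives $\alpha=0$, a contradiction. So $\alpha b=0$ on $M$. By (a) and analyticity, $\alpha\equiv0$.

**(c) The leading coefficient is isolated.** By Eq. (19), $\ell(bv)=0$. At a point where $b\ne0$, Eq. (18) gives $\kappa\ne0$. Put $Qv=R_0(bv)$. Differentiating $Ab=\kappa c$ and $b^2=0$ gives

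$$P_6AQv=\kappa v,\qquad b\,(Qv)=0.\tag{24}$$

So $Q$ is injective on $V_6$. Since $\ell(ab)=0$ and $P_2(ab)=0$, we have $Qa\in V_6$. Equation (24) gives $Q(Qa)=0$, so $a=0$. By continuity $a\equiv0$.

Now $d=b=Ac$ and $A^2c=\kappa c$, so $\kappa$ is constant. Differentiation gives $Qv=Av$ and $A^2v=\kappa v$. Together with Eq. (17),

$$bv=-KAv,\qquad by=2P_6Ay,\qquad \ell(Av)=0 .$$

Write $Av=v'+y$. The second relation in Eq. (24) is $KAv'=2P_6Ay$. Hence $Av'\in V_6$ and $P_6Ay=3Av'$. It follows that $\kappa v=P_6A^2v=4Av'$. Applying $A$ gives $v'+y=4v'$, so $Av=0$ and $v=0$. Therefore $V_6=0$.

**(d) The cubic pair.** Put $Y=V_2$. By Eqs. (15)–(18), $U=\mathbb Cc+\mathbb Cb+Y$ is an ideal. It contains $u_0$ and $u_1$. Rescale $t$ so that $\kappa=-3$. Define $\tau$ and $\times$ by $yy'=-\tau(y,y')c+y\times y'$. For $u=wc+\rho b+y$, the system on $U$ is

$$w_{xx}=6w^2-\tfrac12\tau(y,y)-3\rho_t,\qquad \rho_{xx}=w_t,\qquad y_{xx}=2wy+y^\#+Ay_t.\tag{25}$$

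With $\eta=y_1$, the recursion gives $w_1=0$, $\rho_1=p$, $2\rho_4=\dot w_2-pw_3$ and

$$
\begin{aligned}
w_2&=\tfrac1{24}\tau(\eta,\eta)+\tfrac14p^2, & y_2&=-\tfrac12(\eta^\#+pA\eta),\\
w_3&=\tfrac1{12}\tau(\eta,y_2)+\tfrac14\dot p,\qquad & y_3&=-w_2\eta-\tfrac12\eta\times y_2-\tfrac12A\dot\eta .
\end{aligned}\tag{26}
$$

The condition at $j=4$ is

$$C\equiv2w_3\eta+2w_2y_2+\eta\times y_3+y_2^\#+A(\dot y_2-py_3)=0 .$$

Its terms in $\dot p\eta$ and $\eta\dot\eta$ give

$$A^2y=y,\qquad A(y\times y')=-y\times Ay'.\tag{27}$$

At $j=6$, the free vector $y_4$ enters only through $\tau(\eta,y_5)+\tau(y_2,y_4)$. Its contribution to $y_5$ is $\frac14(\eta\times y_4-2pAy_4)$. Hence

$$\tau(\eta,\eta\times y_4)=\tau(\eta\times\eta,y_4),\qquad \tau(\eta,Ay_4)=-\tau(A\eta,y_4).\tag{28}$$

Polarizing the first relation shows that $\tau(y\times y',y'')$ is totally symmetric. The second relation and Eq. (27) give Eq. (4) for the eigenspaces $Y^\pm$ of $A$. Equation (26) now simplifies to

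$$w_3=-\tfrac18N(\eta)+\tfrac14\dot p,\qquad y_3=-w_2\eta+\tfrac14\eta\times\eta^\#-\tfrac12pA\eta^\#-\tfrac12A\dot\eta.\tag{29}$$

On substitution, all terms of $C$ containing $p$ or a derivative cancel, and

$$4C=\eta^{\#\#}+\eta\times(\eta\times\eta^\#)-N(\eta)\eta-\tfrac12\tau(\eta,\eta)\eta^\# .\tag{30}$$

Put $\eta=\eta^++\eta^-$. Only the bidegrees $(4,0)$, $(3,1)$, $(1,3)$, $(0,4)$ occur, and their vanishing is exactly Eq. (5). So $Y$ is a cubic pair, and Eq. (25) with $y=\psi+\chi$ is Eq. (6). This completes the proof of (A).

### The irreducible systems

For an irreducible system, $U=V$. The ideals of Eq. (3) are those of the Jordan pair, so irreducibility means simplicity.

For Eq. (6), the radical of $\tau$ is an ideal. Conversely, let $\tau$ be nondegenerate. A nonzero ideal is $K$-invariant, so it contains $c$, $b$ or some $y\ne0$. In each case it contains $c$, and hence everything. Thus irreducibility means that $\tau$ is nondegenerate. If $\times=0$, we obtain the first row of the table.

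Otherwise $N\ne0$. Reversing $t$ if necessary, choose $o\in Y^+$ with $N(o)=1$. Define $\iota:Y^+\to Y^-$ by

$$\iota\psi=\tau(\psi,o^\#)o^\#-o\times\psi .$$

By Eq. (5), it has the inverse $\chi\mapsto\tau(o,\chi)o-o^\#\times\chi$. The form $\tau(\psi,\iota\psi')$ is minus the Hessian of $\log N$ at $o$, and is therefore symmetric and nondegenerate.

For $\hat\psi=\psi^\#/N(\psi)$ we have $\hat\psi^\#=\psi/N(\psi)$ and $N(\hat\psi)=1/N(\psi)$. Expanding the cubic form gives

$$N(\hat o-\hat\psi)=N(\psi-o)/N(\psi).$$

The leading term as $\psi\to o$ is $N\circ\iota=N$. Its derivative is $(\iota\psi)^\#=\iota^{-1}(\psi^\#)$. So if we identify $Y^-$ with $Y^+$ through $\iota$, the two maps $\#$ coincide.

We now use the classical theorem on such forms [16]. Let a complex cubic form have $N(o)=1$, let $-d^2\log N(o)$ be nondegenerate, and let the gradient $\#$ of $N$ with respect to this form satisfy $\psi^{\#\#}=N(\psi)\psi$. Then $N$ is the norm of a semisimple cubic Jordan algebra, and is one of the nonzero forms in the table. Conversely, these algebras satisfy Eq. (5). This proves the necessity in (B).

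### Sufficiency

Each listed system has a nondegenerate symmetric form $\langle\,,\rangle$ for which $A$ is skew and $F=\nabla H$. Thus it is Hamiltonian, and the eigenspaces of $K$ are mutually orthogonal. For type II,

$$\langle u,u\rangle=w^2+3\rho^2-\tfrac12\tau(y,y),\qquad H=2w^3-\tfrac12w\,\tau(y,y)-\tfrac12N(y).$$

For type I we use the Tits–Kantor–Koecher construction [12]. It realizes a simple Jordan pair as $V^\pm=\mathfrak g_{\pm1}$ in a simple graded Lie algebra $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, with $\{q^\pm q^\mp q^\pm\}=[[q^\pm,q^\mp],q^\pm]$. We take the Killing form and $H=\frac12\langle[q^+,q^-],[q^+,q^-]\rangle$.

The highest resonance can be checked through momentum conservation. For a finite Laurent sum $u$, put $\mathcal E=u_{xx}-F(u)-Au_t$. Modulo an $x$-derivative, $\langle u_x,\mathcal E\rangle$ equals $\frac12\partial_t\langle u,Au_x\rangle$. Taking residues at $\phi=0$ gives

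$$\operatorname{res}\langle u_x,\mathcal E\rangle=\tfrac12\frac d{dt}\operatorname{res}\langle u,Au_x\rangle.\tag{31}$$

If the recursion holds below $j=2\sigma+2$, then $\mathcal E=\varepsilon\phi^\sigma+\cdots$, and the left side is $-\sigma\langle c,\varepsilon\rangle$. So the last condition follows from $\operatorname{res}\langle u,Au_x\rangle=0$.

*Type II.* The conditions at $j=1,2,3$ hold because $Ac=b$ and $w_1=0$. The one at $j=4$ holds by Eq. (30), and $j=5$ is not a resonance. Finally,

$$\operatorname{res}\langle u,Au_x\rangle=4\langle c,Au_4\rangle+2\langle u_1,Au_3\rangle=-6\dot w_2+12pw_3-\tau(\eta,Ay_3).$$

By Eqs. (26)–(29), both $-6\dot w_2+12pw_3$ and $\tau(\eta,Ay_3)$ equal $-\frac12\tau(\eta,\dot\eta)-\frac32pN(\eta)$. The residue vanishes.

*Type I.* Let $c^\pm$ be highest and lowest root vectors forming a standard $\mathfrak{sl}_2$ triple, and let $c=c^++c^-$, $a=c^+-c^-$. The Peirce decomposition [12] for $c$ is the grading of Case 1(c), with $T=T_0$. It gives

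$$V_2=\mathbb Ca+Y,\qquad \{caa\}=-2c,\qquad \{caV_0\}=\{cV_0V_0\}=0 .$$

The derivations $D$, $D(y^+,c^-)$, $D(c^+,y^-)$ send $c$ to $2a$, $y^+$, $-y^-$. So the local orbit $M$ of $c$ under $\exp\mathfrak g_0$ has tangent space $V_2$. Levels 1 and 2 are solved by

$$u_1=z_1-\tfrac12pa,\qquad u_2=z_2+R_0\big(A\dot c-\tfrac12p^2c\big).$$

For $B\in\operatorname{ad}\mathfrak g_0$ we have $\langle Bu,\mathcal E\rangle=\partial_x\langle Bu,u_x\rangle-\frac12\partial_t\langle Bu,Au\rangle$. With $\mathcal E=\varepsilon+O(\phi)$, the residue of this identity is

$$\langle Bc,\varepsilon\rangle=-\frac d{dt}\langle Bc,Au_1\rangle=0,$$

because $Au_1\in\mathbb Cc+V_0$. The vectors $Bc$ span $V_2$, so the condition at $j=3$ holds. Lastly,

$$\operatorname{res}\langle u,Au_x\rangle=2\langle c,Au_2\rangle=-\langle c,\dot c\rangle=0 .$$

All the listed systems therefore pass the test.

## III. Bilinear form and solitons

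The substitution $t=is$, $\chi=\psi^*$, with $w$ real, turns Eq. (6) into equations for short waves coupled to a long wave. The $G_2$ system becomes

$$i\psi_s+\psi_{xx}=2w\psi+\psi^{*2},\qquad 3w_{ss}=\big(w_{xx}-6w^2+3|\psi|^2\big)_{xx}.\tag{32}$$

For $\mathfrak{so}_8$ we may take $N=\psi_1\psi_2\psi_3$. This gives

$$i\psi_{1,s}+\psi_{1,xx}=2w\psi_1+\psi_2^*\psi_3^*\quad(\text{and cyclically}),\qquad 3w_{ss}=\Big(w_{xx}-6w^2+\sum_j|\psi_j|^2\Big)_{xx}.\tag{33}$$

All systems of type II have the same bilinear form. Put

$$w=-(\log\Phi)_{xx},\qquad \rho=-(\log\Phi)_t,\qquad \psi=G/\Phi,\qquad \chi=\tilde G/\Phi .$$

In terms of Hirota's operators $D_x,D_t$, Eq. (6) becomes

$$
\begin{aligned}
(D_t-D_x^2)\,G\cdot\Phi&=-\tilde G^\#,\\
(D_t+D_x^2)\,\tilde G\cdot\Phi&=G^\#,\\
(D_x^4+3D_t^2)\,\Phi\cdot\Phi&=2\tau(G,\tilde G).
\end{aligned}\tag{34}
$$

The three-wave terms support a soliton of their own. For $\pi\in Y^+$ with $N(\pi)\ne0$, a constant $k$, and $\theta=kx+k^2t$, take

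$$G=6k^2e^{\theta}\pi,\qquad \tilde G=6k^2e^{2\theta}\pi^\#,\qquad \Phi=1+N(\pi)e^{3\theta}.\tag{35}$$

The left sides of Eq. (34) are $-36k^4N(\pi)e^{4\theta}\pi$, $36k^4e^{2\theta}\pi^\#$ and $216k^4N(\pi)e^{3\theta}$. They equal the right sides because $\pi^{\#\#}=N(\pi)\pi$ and $\tau(\pi,\pi^\#)=3N(\pi)$. For real $t$, real $k\ne0$ and $N(\pi)>0$, the fields $w,\psi,\chi$ are smooth and decay exponentially in $x$.

## IV. Integrability

To complete (B), we give pairs $\Psi_x=\mathcal L\Psi$, $\Psi_t=\mathcal M\Psi$. Their compatibility condition is the vanishing of $\Omega=\mathcal L_t-\mathcal M_x+[\mathcal L,\mathcal M]$.

For type I this is the pair of Fordy and Kulish [10]. If $Z$ is the grading element of $\mathfrak g$, then

$$\mathcal L=\lambda Z+q^++q^-,\qquad \mathcal M=\lambda\mathcal L+q^+_x-q^-_x-[q^+,q^-].\tag{36}$$

For type II we use Freudenthal's $\mathbb Z_3$-graded model of the Lie algebras in the table [17]:

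$$\mathfrak g=\mathfrak{sl}_3\oplus\mathfrak k\oplus(\mathbb C^3\otimes Y^+)\oplus(\mathbb C^{3*}\otimes Y^-).$$

Here $\mathfrak k$ is the centralizer of $\mathfrak{sl}_3$, which acts naturally on $\mathbb C^3$ and its dual. With dual bases $\mathbf e_i,\mathbf e_i^*$ and matrix units $E_{ij}$, the only other brackets needed are

$$
\begin{aligned}
{}[\mathbf e_i\otimes\psi,\ \mathbf e_j\otimes\psi']&=\epsilon_{ijk}\,\mathbf e_k^*\otimes(\psi\times\psi'),\\
[\mathbf e_i^*\otimes\chi,\ \mathbf e_j^*\otimes\chi']&=\epsilon_{ijk}\,\mathbf e_k\otimes(\chi\times\chi'),\\
[\mathbf e_j^*\otimes\chi,\ \mathbf e_i\otimes\psi]&=\tau(\psi,\chi)E_{ij}\qquad(i\ne j).
\end{aligned}\tag{37}
$$

For $\times=0$ this is the block decomposition of $\mathfrak{sl}_{m+3}$.

Put $\Lambda=\lambda+\frac32\rho_x$ and $\mu=\frac94w^2-\frac12w_{xx}-\frac14\tau(\psi,\chi)$, and define

$$
\begin{aligned}
\mathcal L&=\begin{pmatrix}0&1&0\\ \frac32w&0&1\\ \Lambda&\frac32w&0\end{pmatrix}+\tfrac12\big(\mathbf e_3\otimes\psi+\mathbf e_1^*\otimes\chi\big),\\[4pt]
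\mathcal M&=\begin{pmatrix}-\frac12w&0&1\\ \Lambda-\frac12w_x&w&0\\ \mu&\Lambda+\frac12w_x&-\frac12w\end{pmatrix}+\tfrac12\big(\mathbf e_2\otimes\psi+\mathbf e_3\otimes\psi_x+\mathbf e_2^*\otimes\chi-\mathbf e_1^*\otimes\chi_x\big).
\end{aligned}\tag{38}
$$

Matrix multiplication and Eq. (37) give

$$
\begin{aligned}
2\Omega={}&3(w_t-\rho_{xx})(E_{21}+E_{32})+\big(3\rho_t+w_{xx}-6w^2+\tau(\psi,\chi)\big)_xE_{31}\\
&+\mathbf e_3\otimes(\psi_t-\psi_{xx}+2w\psi+\chi^\#)+\mathbf e_1^*\otimes(\chi_t+\chi_{xx}-2w\chi-\psi^\#).
\end{aligned}\tag{39}
$$

Thus $\Omega=0$ is equivalent to Eq. (6), up to adding a function of $t$ to $\rho$. This completes the proof of (B).

The operator $\partial_x-\mathcal L$ is of generalized Drinfeld–Sokolov type, for the principal nilpotent element of $\mathfrak{sl}_3\subset\mathfrak g$. Such nilpotent elements are known to carry integrable hierarchies [18]. We have not found the equations (6) with $\times\ne0$ in the literature.

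## V. Discussion

We have determined all irreducible systems (2) that pass the Painlevé test, for every number of components, every degree and every invertible dispersion matrix. One Laurent family with the full number of arbitrary functions is enough to force a Hamiltonian structure and a Lax pair.

For a Kerr medium the test also forces phase invariance, and it makes all dispersion coefficients equal up to sign. With two fields, the only simple Jordan pair is that of $1\times2$ matrices [12]. So Eq. (1) may be enlarged to arbitrary complex cubic couplings and arbitrary nonzero dispersions, and the vector NLS equation remains the only irreducible case. For quadratic coupling the answer is different. A Boussinesq mode is always present, and the short waves can interact directly only through the adjoint of a cubic Jordan algebra.

Statement (A) also restricts inhomogeneous polynomial nonlinearities. The scaling $(u,x,t)\to(\epsilon^{-\sigma}u,\epsilon x,\epsilon^2t)$ multiplies the terms of lower degree by positive powers of $\epsilon$. The resonance conditions are polynomial in $\epsilon$. So if the full system passes the test with a balance (7) of its highest-degree part, that part passes by itself.

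Our analysis does not cover expansions whose leading coefficient satisfies $F(u_0)=0$, or expansions with additional negative resonances. For a triangular system it describes the ideal carrying the poles, but not the quotient, which stays regular on the given family. We have also not listed the real forms. Whether a physical medium realizes the coefficients of Eq. (32) or (33) remains open.
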